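\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}

\title{On the Probability that Random Set Partitions Generate the Partition Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The lattice $\Pi_n$ of all partitions of $[n]=\{1,\dots,n\}$ can be generated by four elements. Cz\'edli and Oluoch asked how many such generating sets there are, and Cz\'edli asked which direct powers of $\Pi_n$ are four-generated. We answer both questions asymptotically. For every fixed $k\ge4$, the probability that $k$ independent uniform partitions generate $\Pi_n$ is $\exp(-\Theta(n/\log^2n))$. The largest $t$ for which $\Pi_n^t$ is generated by $k$ elements is $(B_n^k/n!)\exp(-\Theta(n/\log^2n))$, where $B_n$ is the Bell number. We also show that the number of random partitions needed to generate $\Pi_n$ has the order $\sqrt n/\log^{3/2}n$.
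\end{abstract}

\section{Introduction}

Let $\Pi_n$ be the set of all partitions of $[n]$ into non-empty blocks. We write $\sigma\le\tau$ if every block of $\sigma$ is contained in a block of $\tau$. With this order $\Pi_n$ is a lattice. The blocks of $\sigma\wedge\tau$ are the non-empty intersections of blocks of $\sigma$ and $\tau$, and $\sigma\vee\tau$ is the finest partition above both. The least and greatest elements are denoted by $\zero$ and $\one$. The size of $\Pi_n$ is the Bell number $B_n$, which satisfies
\begin{equation}\label{bell}
B_n=\frac1e\sum_{m\ge1}\frac{m^n}{m!},\qquad B_n^{1/n}\sim\frac{n}{e\log n};
\end{equation}
see \cite[Chapter 6]{D58}. We define $W=W(n)>0$ and $N=N(n)$ by
\[
We^W=n,\qquad N=e^W=n/W,
\]
so that $W\sim\log n$. A typical partition has about $N$ blocks, most of them of size about $W$.

Choose $\pi_1,\dots,\pi_k\in\Pi_n$ independently and uniformly. We are interested in the probability $p_k(n)$ that they \emph{generate} $\Pi_n$, that is, that every partition can be obtained from them by meets and joins. Clearly, $p_k(n)$ is non-decreasing in $k$. We also consider the largest integer $t=t_k(n)$ for which the direct power $\Pi_n^t$ is generated by $k$ elements.

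Strietz \cite{S75,S77} proved that, for $n\ge4$, four elements can generate $\Pi_n$ and three cannot. Z\'adori \cite{Z86} found a simpler generating quadruple, on which much of the later work is based. Cz\'edli and Oluoch \cite{CO20} asked for the number $\nu(n)$ of four-element generating sets. They derived a lower bound from Z\'adori's construction, computed $\nu(n)$ for $n\le6$ and estimated it by sampling for $n\le9$, leaving its asymptotic behavior open. Note that relabelling one construction and varying one of its generators produces at most $n!B_n=n^{(2+o(1))n}$ of the $n^{(4+o(1))n}$ quadruples. Further explicit families, and a cryptographic motivation for finding many of them, are given in \cite{C24}.

Cz\'edli \cite{C21} raised the problem of determining $t_4(n)$. His bounds amount to
\[
n^{(1+o(1))n}\le t_4(n)\le n^{(4+o(1))n}.
\]

On the probabilistic side, Pittel \cite{P00} showed that, with probability tending to $1$, two random partitions have join $\one$ and a meet different from $\zero$, while three have meet $\zero$. Krachun and Yakubovich \cite{KY16} studied meets and joins of partitions induced by random maps of $[n]$.

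Our aim is to find the orders of $\log p_k(n)$ and of the threshold value of $k$, and to estimate $t_k(n)$. Section \ref{sec:prelim} describes a representation by independent random variables and two lattice lemmas. Sections \ref{sec:one}--\ref{sec:three} contain the proofs of the following theorems.

\begin{theorem}\label{thm:one}
For every fixed $k\ge4$ there are constants $c,C>0$ such that, for all large $n$,
\[
e^{-Cn/\log^2n}\le p_k(n)\le e^{-cn/\log^2n}.
\]
In particular, $\nu(n)=\binom{B_n}{4}\exp(-\Theta(n/\log^2n))$.
\end{theorem}

\begin{theorem}\label{thm:two}
For every fixed $k\ge4$,
\[
t_k(n)=\frac{B_n^k}{n!}\exp\left(-\Theta\left(\frac n{\log^2n}\right)\right).
\]
In particular, $t_k(n)^{1/n}\sim(n/e)^{k-1}/\log^kn$ and $t_4(n)=n^{(3+o(1))n}$.
\end{theorem}

\begin{theorem}\label{thm:three}
There is an absolute constant $c>0$ such that the following holds for $k=k(n)$, as $n\to\infty$.

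(i) If $k\le c\sqrt n/\log^{3/2}n$, then $p_k(n)\to0$.

(ii) If $k\ge26\sqrt n/\log^{3/2}n$, then $p_k(n)\to1$.
\end{theorem}

Thus the proportion of generating quadruples tends to zero, and no bounded number of random generators suffices. For comparison, Dixon \cite{D69} showed that two random permutations generate the symmetric or the alternating group with probability tending to $1$. We do not determine the best constants in our theorems.

The following heuristic explains both scales. Suppose that some partition in the generated sublattice has a block of $s$ points. Joining it with $\pi_i$ enlarges this block to about $sW$ points. The number of new points that lie in two of the enlarged blocks is of order $k^2s^2W^2/n$, so the block grows on its own only when $s$ exceeds the order $n/(kW)^2$. For fixed $k$, the probability of reaching this size is exponentially small in it. For $k$ of order $\sqrt{n/W^3}$ the critical size is only logarithmic, and it can be reached from one of many starting points.

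In the proofs we replace uniform partitions by independent urn allocations, following Stam \cite{S83}. The growth processes that arise resemble graph bootstrap percolation \cite{BBM12} and jigsaw percolation \cite{BRSS17}. From that area we borrow the counting of witnesses and the idea, due to Aizenman and Lebowitz \cite{AL88}, of looking for a witness of intermediate size. We also use Z\'adori's circle principle, and the reduction of a direct product of lattices to its two-fold projections, which is a special case of the Baker--Pixley theorem \cite{BP75}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large, and $c,C$ are positive constants that may change from one occurrence to another. For $S\subseteq[n]$, let $\at S$ be the partition in which $S$ is a block and all other blocks are singletons. The partitions $\at{x,y}$, $x\ne y$, are the \emph{atoms}, and they generate $\Pi_n$. The \emph{rank} of a partition is $n$ minus its number of blocks. The block of $\alpha$ containing $x$ is denoted by $\alpha(x)$.

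Let $m_1,\dots,m_k$ be independent, each equal to $m$ with probability $m^n/(e\,m!B_n)$; see (\ref{bell}). Given these numbers, let $f_i:[n]\to[m_i]$ be independent uniform maps, and let $\pi_i$ be the partition into the non-empty fibres of $f_i$. The first assertion below is Stam's \cite{S83}.

\begin{lemma}\label{lem:stam}
The partitions $\pi_i$ are independent and uniform. For each $i$, with probability at least $1-e^{-cn}$,
\begin{equation}\label{range}
0.9N\le m_i\le1.1N.
\end{equation}
\end{lemma}

\begin{proof}
A partition with $b$ blocks has probability $\sum_{m\ge b}1/(e(m-b)!B_n)=1/B_n$. The ratio of the probabilities of the values $m+1$ and $m$ is $(1+1/m)^n/(m+1)$. It decreases in $m$, and its logarithm is $(1/a-1+o(1))W$ when $m\sim aN$. Hence it exceeds $e^{cW}$ for $m\le0.95N$ and is less than $e^{-cW}$ for $m\ge1.05N$. Since $NW=n$, the claim follows by summing two geometric series.
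\end{proof}

We shall only need $k\le\sqrt n$. So we fix $m_1,\dots,m_k$ satisfying (\ref{range}), at the cost of an error $e^{-cn}$, and write $\Pb$ for the conditional probability. All estimates are uniform in these numbers.

We call the elements of $[n]$ \emph{points} and those of $[k]$ \emph{directions}. An \emph{$i$-line} is a pair $(i,a)$ with $a\in[m_i]$, and $x$ lies on it if $f_i(x)=a$. Lines may be empty. If some pairs $\{x,y\}$ form a forest, then the corresponding events $f_i(x)=f_i(y)$ are independent, each of probability $1/m_i\le2/N$.

Call $(\pi_1,\dots,\pi_k)$ \emph{obstructed} if there are partitions $\theta_i\ge\pi_i$ and $\alpha\ne\one$ such that $\theta_i\wedge\theta_j=\alpha$ for all $i\ne j$.

\begin{lemma}\label{lem:obs}
For $2\le k\le\sqrt n$, the probability that $(\pi_1,\dots,\pi_k)$ is obstructed and generates $\Pi_n$ is at most $e^{-cn}$.
\end{lemma}

\begin{proof}
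We show that, with probability at least $1-e^{-cn}$, there is a partition $\beta$ such that every $\beta\wedge\pi_i$ has rank at least $2$ and
\begin{equation}\label{beta}
(\beta\wedge\pi_i)\vee(\beta\wedge\pi_j)=\beta\qquad(i\ne j).
\end{equation}
This suffices. Indeed, for an obstructed tuple consider
\[
\{\xi:\xi\le\alpha\}\cup\{\xi:\xi\ge\beta\}\cup\bigcup_{i}\{\xi:\beta\wedge\pi_i\le\xi\le\theta_i\}.
\]
Elements of two different intervals in the last union have their meet below $\alpha$ and their join above $\beta$. Each interval is preserved by joins with elements below $\alpha$ and by meets with elements above $\beta$. So this set is a sublattice. It contains every $\pi_i$, but it contains no atom that is not below $\alpha$.

Give each $i$-line the weight $1/m_i$, and let $w(X)$ be the total weight of a set $X$ of lines. Call $X$ \emph{closed} if no point lies on exactly one line of $X$. We exclude two events.

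The first is that some closed $X$ has weight $w\in[0.01,0.2]$. Here $x=|X|$ satisfies $0.009N\le x\le1.1wN$. A point lies on exactly one line of a given $X$ with probability at least $w(1-w)$, so $X$ is closed with probability at most $e^{-0.8wn}\le e^{-0.7xW}$. There are at most $(400k)^x\le e^{0.6xW}$ sets of $x$ lines. Summing over $x$ gives a bound $e^{-cn}$.

The second is that there are a set $X$ with $w(X)<0.01$ and a set $Y$ of lines in two directions, with $0.19\le w(Y)\le1.81$, such that every point lying on exactly one line of $Y$ lies on a line of $X$. For given $X,Y$, a point violates this condition with probability at least $w(Y)-w(Y)^2/2-w(X)\ge0.16$. There are at most $(400k)^{0.011N}k^22^{2.2N}\le e^{0.01n}$ choices of $X,Y$. So this event has probability at most $e^{-0.15n}$.

Suppose that neither event occurs. Take $X$ maximal among the closed sets of weight at most $0.2$; then $w(X)<0.01$. Let $U$ be the set of points on no line of $X$. For $i\ne j$, form the bipartite multigraph whose vertices are the $i$-lines and $j$-lines outside $X$ and whose edges are the points of $U$. If $Y$ is the vertex set of a component, then $X\cup Y$ is closed, so $w(Y)>0.19$. As the second event does not occur, there is only one component. Hence $\beta=\at U$ satisfies (\ref{beta}). Moreover $|U|\ge0.99(m_i+m_j)-1$, so $\beta\wedge\pi_i$ has rank at least $|U|-m_i\ge2$.
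\end{proof}

We conclude this section with two ways of producing atoms. The first is the simplest case of the circle principle \cite{Z86}: for distinct $x,y,u,z$,
\begin{equation}\label{circle}
\at{x,y}=(\at{x,u}\vee\at{u,y})\wedge(\at{x,z}\vee\at{z,y}).
\end{equation}

\begin{lemma}\label{lem:rect}
Let $\alpha\wedge\beta=\zero$, let the points $u,w$ be related by neither $\alpha$ nor $\beta$, and put $Q=(\alpha(u)\cup\alpha(w))\cap(\beta(u)\cup\beta(w))$. Then $|Q|\le4$, and the following hold.

(i) If $\at{u,w}\le\gamma\le\at Q$, then
\[
\at Q=\bigl(\gamma\vee((\gamma\vee\alpha)\wedge\beta)\bigr)\wedge\bigl(\gamma\vee((\gamma\vee\beta)\wedge\alpha)\bigr).
\]

(ii) For $z\notin Q$, put
\[
\xi=\bigl((\alpha\wedge\at Q)\vee\at{u,z}\bigr)\wedge\bigl((\beta\wedge\at Q)\vee\at{w,z}\bigr),
\qquad\xi'=(\xi\vee\at{u,z})\wedge\at Q.
\]
If $\alpha(u)\cap\beta(w)=\{x\}$, then $\xi=\at{x,z}$ and $\xi'=\at{x,u}$. If this intersection is empty, then $\xi=\xi'=\zero$.
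\end{lemma}

\begin{proof}
Besides $u$ and $w$, the set $Q$ contains at most one point $x\in\alpha(u)\cap\beta(w)$, at most one point $y\in\alpha(w)\cap\beta(u)$, and nothing else. In (i), the first factor relates $u$ to $w$, $x$ to $w$ and $y$ to $u$, and its non-singleton blocks lie in $\alpha(u)\cup\alpha(w)$. Similarly, the second factor is above $\at Q$ and its non-singleton blocks lie in $\beta(u)\cup\beta(w)$. This proves (i).

In (ii), apart from singletons, the two factors of $\xi$ have the blocks $\{u,x,z\}$, $\{w,y\}$ and $\{w,x,z\}$, $\{u,y\}$, respectively, where $x$ or $y$ is deleted if it does not exist. The values of $\xi$ and $\xi'$ follow.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

In this section $k\ge4$ is fixed. The upper bound rests on the following result.

\begin{prop}\label{prop:upper}
The tuple $(\pi_1,\dots,\pi_k)$ is obstructed with probability at least $1-e^{-cn/W^2}$.
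\end{prop}

To prove it, put
\[
\varepsilon=2^{-k-8},\qquad L=\lfloor\varepsilon N/W\rfloor,\qquad\eta=1/\log W,
\]
and let $r(V)=\sum_i(|V|-|f_i(V)|)$ for $V\subseteq[n]$. Adding a point to $V$ increases $r(V)$ by the number of its lines that meet $V$. A cycle in the incidence graph of points and lines is \emph{short} if it contains at most $5/\eta$ points.

\begin{lemma}\label{lem:sparse}
With probability at least $1-3e^{-L}$, both of the following hold.

(i) Every $V$ with $L\le|V|\le2L$ has $r(V)<(2-\eta)|V|$.

(ii) Some set $V_0$ of at most $\eta L/4$ points meets every short cycle.
\end{lemma}

\begin{proof}
Let $|V|=v$, and expose the $kv$ values $f_i(x)$, $x\in V$, one at a time. Each repeats an earlier value of its direction with conditional probability at most $2v/N$. For $L\le v\le2L$, the expected number of $v$-sets violating (i) is therefore at most
\[
\Bigl(\frac{en}v\Bigr)^v2^{kv}\Bigl(\frac{2v}N\Bigr)^{(2-\eta)v}
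=\Bigl(2^{k+2}e\,\frac{Wv}N\Bigl(\frac N{2v}\Bigr)^{\eta}\Bigr)^v\le e^{-v},
\]
because $Wv/N\le2\varepsilon$ and $(N/2v)^\eta\le(W/\varepsilon)^\eta\le3$. So (i) fails with probability at most $2e^{-L}$.

Consecutive lines of a cycle have different directions, so the coincidences that define it are independent. The expected number of short cycles is thus at most $\mu=\sum_{l\le5/\eta}(2kW)^l=n^{o(1)}$. For $q=\lceil N/W^{3/2}\rceil$, the probability that there are $q$ short cycles with disjoint point sets is at most $\mu^q/q!\le e^{-qW/2}\le e^{-L}$. Otherwise, the points of a maximal family of such cycles form a set $V_0$ of size at most $5q/\eta=o(\eta L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We show that the conclusions of Lemma \ref{lem:sparse} force an obstruction. Let $V\supseteq V_0$ be a largest set with
\[
|V|\le2L,\qquad r(V)\ge(2-\eta/2)(|V|-|V_0|).
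\]
If $|V|\ge L$, then $r(V)\ge(2-\eta)|V|$, which is excluded. So $|V|<L$, and every non-empty $Y$ disjoint from $V$ with $|Y|\le L$ satisfies
\begin{equation}\label{incr}
r(V\cup Y)-r(V)<(2-\eta/2)|Y|.
\end{equation}
Call a line \emph{heavy} if it meets $V$, and \emph{light} otherwise. By (\ref{incr}), a point outside $V$ lies on at most one heavy line. If it lies on one, we call it a \emph{boundary point}.

Let $\Gamma$ be the incidence graph of the boundary points and all light lines. A set $Y$ of boundary points that is connected through light lines increases $r$ by at least $2|Y|-1$. By (\ref{incr}), there is no such set of size $\lceil2/\eta\rceil$, so each component of $\Gamma$ has at most $2/\eta$ points. Since no short cycle avoids $V$, the graph $\Gamma$ is a forest.

Give every heavy line the value $0$. We assign non-zero real values to the light lines, and an affine function $u_x$ to each boundary point $x$, so that the $l$-line through $x$ has the value $u_x(l)$ for every $l\in[k]$. To do this, give one line in each component the value $1$ and move outwards along the tree. If $x$ is reached from a $j$-line of value $a$ and its heavy line has direction $i$, put $u_x(l)=a(l-i)/(j-i)$ and use this function for the remaining lines of $x$.

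Label each heavy line by $0$, and each light line by the pair consisting of its component and its value. Let $\theta_i$ relate two points if their $i$-lines have the same label. Then $\theta_i\ge\pi_i$. Suppose that $x\ne y$ are related by both $\theta_i$ and $\theta_j$, where $i\ne j$.

If both labels are $0$, then $x,y\in V$, and they are related by every $\theta_l$. Otherwise $x,y\notin V$. If both are boundary points, then they belong to the same component, and $u_x,u_y$ agree at $i$ and $j$. Hence $u_x=u_y$, and again $x,y$ are related by every $\theta_l$.

In the remaining case one of the points, say $x$, has no heavy line. Let $K,K'$ be the components of its $i$-line and its $j$-line. If $K=K'$, then $x$ closes a short cycle with a path in $K$. If $K\ne K'$, then $y$ also has lines in $K$ and $K'$, so it is not a boundary point. Then $x$, $y$ and two paths in $K$ and $K'$, possibly single lines, form a short cycle. These cycles avoid $V$, so this case is impossible.

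Thus all the meets $\theta_i\wedge\theta_j$ are equal. Each of their non-singleton blocks lies in $V$ or in a component of $\Gamma$, so their common value is not $\one$.
\end{proof}

We turn to the lower bound. Given $\pi=(\pi_1,\dots,\pi_k)$, put $S_0=\{1,2,3,4\}$ and
\begin{equation}\label{rounds}
S_{r+1}=\{x:\pi_i(x)\text{ and }\pi_j(x)\text{ both meet }S_r\},
\end{equation}
where $\{i,j\}$ runs periodically through $\{1,2\},\{2,3\},\{1,3\}$ as $r$ increases. These sets increase with $r$. Put $R=\lceil7\sqrt n\rceil$, and call $\pi$ \emph{good} if
\begin{itemize}
\item[(G1)] the restrictions of $\pi_1,\pi_2,\pi_3,\pi_4$ to $S_0$ are $1|23|4$, $12|34$, $13|24$, $124|3$;
\item[(G2)] no pair of distinct points other than $\{1,2\}$ and $\{2,4\}$ is related by two of $\pi_1,\dots,\pi_4$;
\item[(G3)] $S_R=[n]$.
\end{itemize}
In a good tuple, $\pi_1,\pi_2,\pi_3$ have pairwise meets $\zero$. The \emph{profile} of $\pi$ records, for all $r\le R$ and $i\le k$, the size of $S_r$ and the number of blocks of $\pi_i$ meeting $S_r$.

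\begin{prop}\label{prop:good}
At least $B_n^ke^{-Cn/W^2}$ of the $k$-tuples are good.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stam}, some $m$ in the range (\ref{range}) has probability at least $1/N$. At the cost of a factor $N^{-4}$, assume $m_1=\dots=m_4=m$. The \emph{cells} $(f_1(x),\dots,f_4(x))$ of the points are then independent and uniform in $[m]^4$. We shall list the lines of directions $1,2,3$ as $\ell_1,\dots,\ell_{3m}$, where the direction of $\ell_t$ is congruent to $t$ modulo $3$. Fix an integer $D=\sqrt n+O(1)$ with $D\equiv1\pmod3$.

\emph{The initial points.} Fix $\ell_1,\dots,\ell_{2D}$. Require the points $1,2,3,4$ to lie on the lines with indices
\[
\{1,2,3\},\quad\{2,4,6\},\quad\{3,4,5\},\quad\{5,6,7\},
\]
respectively. For $8\le t\le2D$, require the point $x_t=t-3$ to lie on $\ell_t,\ell_{t-1},\ell_{t-5}$. Prescribe a common fourth coordinate for $1,2,4$, and pairwise different new ones for the other initial points. All this has probability at least $m^{-8D}$. It gives (G1), and (G2) among the initial points.

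\emph{The search.} For $t=2D+1,\dots,3m$, put $a=t-D$. Let $T_t$ be the set of cells that agree in at most one coordinate with the cell of each point chosen so far, and whose first three lines are $\ell_a$, a line $\ell_b$ with $b<a$, and an unlisted line of direction congruent to $t$. Go through the unchosen points in increasing order, asking only whether the cell belongs to $T_t$. At the first positive answer, choose that point as $x_t$, reveal its cell, and list its unlisted line as $\ell_t$. If there is no positive answer, the search fails.

There are $h=\lfloor(a+1)/3\rfloor$ candidates for $\ell_b$ and $g=m-\lfloor(t-1)/3\rfloor$ candidates for the unlisted line. Here $h\ge D/3$, $g\ge1$ and $m-D\le h+g\le m$. At most three chosen points lie on $\ell_a$, and none lies on an unlisted line. Hence
\[
\tfrac12hgm\le\bigl((h-3)(m-3)-3m\bigr)g\le|T_t|\le hgm,
\]
and therefore
\[
\frac{\min(h,g)}{6m^2}\le\frac{|T_t|}{m^4}\le\frac1{4m}.
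\]
The sets $T_t$ are disjoint, since a cell of $T_t$ has two lines among $\ell_1,\dots,\ell_a$, while a cell of a later set has at most one.

Given the history before step $t$, the unchosen cells are independent, each uniform on the complement of a union of earlier sets $T_{t'}$. There are at least $n/2$ of them. So step $t$ succeeds with conditional probability at least $1-e^{-\delta\min(h,g)}$, where $\delta=W^2/(15n)$. Each value of $\min(h,g)$ occurs at most six times. Thus all steps succeed with probability at least
\[
\prod_{j\ge1}(1-e^{-\delta j})^6\ge\exp\Bigl(6\int_0^\infty\log(1-e^{-\delta y})\,dy\Bigr)\ge e^{-10/\delta}.
\]

\emph{The remaining points.} The sets $T_t$ cover at most $3/4$ of all cells. Reveal the remaining cells one by one. Each agrees with an earlier cell in two coordinates with conditional probability at most $4\cdot6n/m^2$. So (G2) holds with conditional probability at least $(1-24n/m^2)^n=e^{-O(W^2)}$.

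It remains to check (G3). Suppose that $\ell_1,\dots,\ell_t$ meet $S_r$, where $7\le t<3m$. Then $x_{t+1}\in S_{r+3}$. If $t\ge2D$, then $S_{r+3}$ contains every $x_{t'}$ with $t'\le t+D$. Once all $3m$ lines meet $S_r$, we have $S_{r+1}=[n]$. This takes at most $3(2D+3m/D+2)\le R$ rounds. Multiplying the probabilities above completes the proof.
\end{proof}

The next statement shows that good tuples generate. We formulate it for two tuples, since this is needed for direct powers. Two tuples are \emph{isomorphic} if a permutation of $[n]$ carries one to the other.

\begin{prop}\label{prop:pair}
Let $\pi,\pi'$ be good tuples with the same profile, and let $M$ be the sublattice of $\Pi_n^2$ generated by the pairs $(\pi_i,\pi_i')$. If $(\one,\zero)\notin M$, then some permutation $g$ carries $\pi$ to $\pi'$, and $(\at{x,y},\at{gx,gy})\in M$ for all $x\ne y$.
\end{prop}

\begin{proof}
For $S\supseteq S_0$, call an injection $g:S\to[n]$ \emph{admissible} if $A_{xy}=(\at{x,y},\at{gx,gy})$ belongs to $M$ for all distinct $x,y\in S$. We claim that in this case
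\begin{equation}\label{nocollapse}
(\at{x,y},\zero)\notin M\qquad(x,y\in S,\ x\ne y).
\end{equation}
Otherwise $M$ contains $A_{xz}\wedge((\at{x,y},\zero)\vee A_{yz})=(\at{x,z},\zero)$ for every other $z\in S$, and hence it contains $(\at S,\zero)$. If $(\xi,\zero)\in M$ and $\xi\ge\at{S_r}$, then, with $i,j$ as in (\ref{rounds}),
\[
\bigl((\xi\vee\pi_i)\wedge(\xi\vee\pi_j),\zero\bigr)\in M,
\]
and the first entry is above $\at{S_{r+1}}$. By (G3) we reach $(\one,\zero)$, a contradiction.

By (\ref{nocollapse}) applied to $A_{xy}\wedge(\pi_i,\pi_i')$, an admissible map takes $\pi_i$-related points to $\pi_i'$-related points. Let $S_r'$ be the sets (\ref{rounds}) for $\pi'$. Since the profiles agree, an admissible bijection $S_r\to S_r'$ carries the restriction of each $\pi_i$ exactly to that of $\pi_i'$. It is therefore enough to construct such a bijection for every $r\le R$.

For $r=0$, apply Lemma \ref{lem:rect}(i) with $\alpha=\pi_2$, $\beta=\pi_3$, $u=1$, $w=4$ and
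\[
\gamma=(\pi_2\wedge\pi_4)\vee(\pi_3\wedge\pi_4)=\at{1,2,4}.
\]
This expresses $\at{S_0}$, and hence $\sigma_i=\pi_i\wedge\at{S_0}$, through the generators. Now
\begin{gather*}
\at{1,2}=\sigma_2\wedge\sigma_4,\qquad\at{2,4}=\sigma_3\wedge\sigma_4,\qquad\at{2,3}=\sigma_1,\\
\at{1,3}=(\at{1,2}\vee\at{2,3})\wedge\sigma_3,\qquad
\at{3,4}=(\at{2,3}\vee\at{2,4})\wedge\sigma_2,
\end{gather*}
and (\ref{circle}) gives $\at{1,4}$. The same formulas hold for $\pi'$, so the identity on $S_0$ is admissible.

Let $g:S_r\to S_r'$ be an admissible bijection, and let $x\in S_{r+1}\setminus S_r$. With $i,j$ as in (\ref{rounds}), choose $u\in\pi_i(x)\cap S_r$ and $w\in\pi_j(x)\cap S_r$. As $\pi_i\wedge\pi_j=\zero$, neither partition relates $u$ and $w$. The set $Q$ of Lemma \ref{lem:rect} contains $x$, so it has at most three points in $S_r$. Choose $z\in S_r\setminus Q$. The points $gu,gw,gz$ satisfy the same hypotheses with respect to $\pi_i',\pi_j'$.

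Apply Lemma \ref{lem:rect} in both entries, taking $A_{uw}$ for $\gamma$. If $\pi_i'(gu)\cap\pi_j'(gw)$ were empty, then $M$ would contain $(\at{x,z},\zero)$ and $(\at{x,u},\zero)$. The meet of their join with $A_{uz}$ would contradict (\ref{nocollapse}). So this intersection consists of one point of $S_{r+1}'$. We call it $gx$, and we obtain $A_{xz},A_{xu}\in M$.

The extended map is injective. Indeed, a point of $S_{r+1}$ is determined by its blocks in $\pi_i$ and $\pi_j$, and $g$ matches the blocks meeting $S_r$ bijectively with those meeting $S_r'$. As $|S_{r+1}|=|S_{r+1}'|$, the extended map is a bijection. Finally, (\ref{circle}) gives $A_{xy}\in M$, first for new $x$ and all $y\in S_r$, and then for two new points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The upper bound follows from Lemmas \ref{lem:stam} and \ref{lem:obs} and Proposition \ref{prop:upper}. For the lower bound, take $\pi'=\pi$ in Proposition \ref{prop:pair}. Then $M$ lies in the diagonal, so $(\one,\zero)\notin M$, and $\pi$ generates all atoms. Thus every good tuple generates $\Pi_n$, and Proposition \ref{prop:good} applies. The statement about $\nu(n)$ follows because a random quadruple has a repeated entry with probability at most $6/B_n$.
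\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Suppose that $k$ elements generate $\Pi_n^t$. Their entries in each coordinate form a generating tuple of $\Pi_n$. No two of these $t$ tuples are isomorphic, for otherwise the projection to those two coordinates would lie in the graph of an automorphism. A permutation fixing a generating tuple fixes all atoms, so it is the identity. Each of the $t$ tuples therefore has $n!$ isomorphic copies, and
\[
t_k(n)\,n!\le B_n^k\,p_k(n).
\]
Theorem \ref{thm:one} now gives the upper bound.

There are at most $n^{(k+1)(R+1)}=e^{O(\sqrt n\log n)}$ profiles. By Proposition \ref{prop:good}, we can choose
\[
t\ge\frac{B_n^k}{n!}e^{-Cn/W^2}
\]
pairwise non-isomorphic good tuples with a common profile. Use them as the coordinates of $k$ elements of $\Pi_n^t$, and let $M$ be the sublattice these elements generate. The projection of $M$ to any one coordinate is $\Pi_n$. By Proposition \ref{prop:pair}, for any coordinates $a\ne b$ some element of $M$ has $\one$ at $a$ and $\zero$ at $b$. The meet of these elements over $b$ has $\one$ at $a$ and $\zero$ elsewhere. Hence $M$ contains every element that is $\zero$ outside one coordinate, and taking joins gives $M=\Pi_n^t$. The last assertions of the theorem follow from (\ref{bell}) and Stirling's formula. \qed

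\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

For part (i) we show that a tuple which is not obstructed contains a configuration of logarithmic size, and we then count such configurations.

A \emph{diagram} consists of an unordered family of $\kappa$ disjoint sets of at least two points, called \emph{classes}, of forests $R_1,\dots,R_k$ on their union, and of a direction $i_0$, subject to conditions (D1)--(D4) below. If the classes contain $v$ points, the \emph{size} of the diagram is $s=v-\kappa$. Let $G_i$ be the multigraph, with loops allowed, obtained from $R_i$ by contracting the classes and deleting isolated vertices. Let $z_i$ be its cycle rank, and put $\rho_i=|R_i|-z_i$. A direction $i\ne i_0$ with $z_i=1$ is \emph{simple}. Every other direction with $R_i\ne\emptyset$ is \emph{exceptional}.
\begin{itemize}
\item[(D1)] $G_{i_0}$ has at most two vertices of degree one, and the other $G_i$ have none. Thus $G_i$ is a cycle when $i$ is simple.
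\item[(D2)] $\sum_iz_i\ge2s$ and $\sum_i\rho_i\ge\kappa-1$.
\item[(D3)] Each simple direction $i$ has an \emph{owner}, which is a vertex of $G_i$. A class of $a$ points owns at most $2(a-1)$ directions.
\item[(D4)] Every class, with at most one exception, is a vertex of $G_i$ for some direction $i$ that it does not own.
\end{itemize}
The diagram \emph{occurs} if, for every $i$, the ends of each edge of $R_i$ lie on a common $i$-line. In this section $L=\lceil W\rceil$.

\begin{lemma}\label{lem:witness}
If $(\pi_1,\dots,\pi_k)$ is not obstructed, then some diagram of size $s\in[L,3L]$ occurs.
\end{lemma}

\begin{proof}
Start with $\alpha=\zero$. As long as two points $x,y$ in different blocks of $\alpha$ are related by both $\alpha\vee\pi_i$ and $\alpha\vee\pi_j$ for some $i\ne j$, record one such \emph{pair} $e=\{x,y\}$ together with its two directions $i,j$, and replace $\alpha$ by $\alpha\vee\at{x,y}$. At the end, the partitions $\alpha\vee\pi_i$ have pairwise meets $\alpha$. Hence $\alpha=\one$, and the recorded pairs form a spanning tree $F$ of $[n]$.

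For each $i$, regard a pair as an edge between the $i$-lines of its ends. Go through the pairs in order and keep those that create no loop or cycle. They form a forest $\Phi_i$ on the $i$-lines. If $i$ is a direction of $e=\{x,y\}$, then $e\notin\Phi_i$, and the lines of $x$ and $y$ are joined in $\Phi_i$ by a possibly empty path of earlier pairs $\{a_1,b_1\},\dots,\{a_q,b_q\}$. We say that $e$ \emph{uses} these pairs. Put $b_0=x$ and $a_{q+1}=y$, so that $b_l$ and $a_{l+1}$ lie on a common $i$-line. If they are distinct, join them by an edge of a new kind, called an \emph{$i$-link}. The pair $e$, the path and these links form a cycle $Z(e,i)$ on points. Its links are pairwise disjoint, and there is at least one, since $F$ is acyclic.

Let $H(e)$ be the least set of pairs that contains $e$ and all pairs used by its members. We choose \emph{root pairs} so that the union $H$ of their sets $H(e)$ has between $L$ and $3L$ elements. If $|H(e)|\le2L$ for all $e$, grow a subtree of $F$ one edge at a time until $|H|\ge L$, and take any $i_0$. Otherwise consider the earliest $e$ with $|H(e)|>2L$. For one of its directions, say $i_0$, the sets $H(e')$ of the pairs on the corresponding path have a union of size at least $L$. Take as root pairs the shortest initial segment of this path with that property. Together with the $i_0$-links between them, they form the \emph{root path}.

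Let the classes be the vertex sets of the components of $H$, so that $s=|H|$. Let $R_i$ be a spanning forest of the graph formed by the $i$-links of the cycles $Z(e,i)$, $e\in H$, and of the root path, if there is one. We verify the four conditions.

A class met by $Z(e,i)$ contains a maximal run of pairs of that cycle. The two distinct ends of this run are incident with links, and hence with edges of $R_i$. The same holds on the root path, except for its first and last runs. This gives (D1).

Fix $i$, and replace every link of each $Z(e,i)$ by its path in $R_i$. We obtain elements of the binary cycle space of the multigraph with edge set $R_i\sqcup H$. They are independent, since $e$ appears only in its own cycle. Contracting the forest $H$ preserves the cycle rank. Thus $z_i$ is at least the number of pairs in $H$ having direction $i$, and $\sum z_i\ge2s$. Every pair of $H$ is reached from a root pair by successive uses, so the edges of all the $G_i$ together connect the classes. Since $\rho_i$ is the size of a spanning forest of $G_i$, we get $\sum\rho_i\ge\kappa-1$. This is (D2).

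A simple direction belongs to exactly one pair of $H$. Declaring the class of that pair its owner gives (D3).

Finally, consider the latest pair of $H$ in a given class. If some $e'\in H$ uses it in direction $i$, then $e'$ belongs to another class. So the given class is a vertex of $G_i$ and does not own $i$. Otherwise the pair is a root pair. Either all root pairs lie in one class, or the root path has a link and all their classes are vertices of $G_{i_0}$. This proves (D4).
\end{proof}

\begin{lemma}\label{lem:count}
If $c_0>0$ is a sufficiently small absolute constant and $k=\lfloor c_0\sqrt{n/W^3}\rfloor$, then the expected number of occurring diagrams of size $s\in[L,3L]$ tends to $0$.
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $c_0$. Fix $s$ and $\kappa$, the number $b$ of simple directions, the sum $z$ of the $z_i$ over exceptional directions, and $d=\sum\rho_i-\kappa+1\ge0$. Then
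\[
\kappa\le s,\qquad v\le7W,\qquad b\le2s\le b+z,\qquad\sum_i|R_i|=\kappa-1+d+b+z.
\]
There are at most $z/2$ exceptional directions other than $i_0$.

A connected multigraph with at least one edge, cycle rank $\zeta$ and $\lambda$ vertices of degree one has at most $2\zeta-2+2\lambda$ vertices of odd degree. By Euler's theorem its edges split into at most $\zeta+\lambda$ trails. Hence the exceptional $G_i$ split into $T\le z+2$ trails in all.

A \emph{passage} is an ordered pair of not necessarily distinct points of one class. A trail with $l$ edges is described by $l+1$ passages, which record where it enters and leaves each class. At its two ends we repeat a point. For simple $i$, the cycle $G_i$ is described by one passage in its owner and a string of $\rho_i$ further passages. Concatenate these strings and the descriptions of the exceptional trails. The result is a list of
\[
J=\kappa-1+d+z+T\le\kappa+1+d+2z
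\]
passages. By (D4), it visits all classes except possibly one.

We order the classes, and divide by $\kappa!$ at the end. There are at most $C^{s+d+z}$ ways to choose the class sizes $a_1,\dots,a_\kappa$, the numbers $b_j\le2(a_j-1)$ of directions that they own, the numbers of trails in the successive exceptional directions, and the cuts in the list. The remaining data can be chosen as follows:
\begin{itemize}
\item the classes, in at most $n^v/\prod a_j!$ ways;
\item the simple directions and their passages in their owners, in at most $\prod(ka_j^2)^{b_j}/b_j!$ ways;
\item $i_0$ and the other exceptional directions, in at most $k^{1+z/2}$ ways;
\item the list, in at most $\kappa J^{\kappa-1}\bigl(\prod a_j^2\bigr)v^{2(d+2z+2)}$ ways.
\end{itemize}
For the last bound, choose the class that may be missed, then a position and a passage for each other class, and then the remaining passages.

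Now $\kappa J^{\kappa-1}/\kappa!\le e^J$. Also, for $a=a_j$, two applications of $a^l/l!\le e^a$ give
\[
\frac{a^{2b_j+2}}{a!\,b_j!}\le e^{2a}a^{b_j+2-a}\le e^{2a}a^a\le e^{3a}v^{a-2}.
\]
Since $\sum(a_j-2)=s-\kappa$, the number of diagrams with the given parameters is at most
\[
C^{s+d+z}\,n^{s+\kappa}\,v^{s-\kappa+2d+4z+4}\,k^{b+1+z/2}.
\]
Each occurs with probability at most $(2/N)^{\kappa-1+d+b+z}$. The product of these two bounds is at most
\begin{align*}
&C^{s+d+z}\,v^4kN\,n^sW^\kappa v^{s-\kappa}\Bigl(\frac kN\Bigr)^{b+z}\Bigl(\frac{v^2}N\Bigr)^d\Bigl(\frac{v^4}{\sqrt k}\Bigr)^z\\
&\qquad\le n^2\Bigl(\frac{7Ck^2W^3}n\Bigr)^s\Bigl(\frac{Cv^2}N\Bigr)^d\Bigl(\frac{Cv^4}{\sqrt k}\Bigr)^z.
\end{align*}
The last two ratios tend to $0$. Choose $c_0$ with $7Cc_0^2\le e^{-3}$. The sum over all parameters is then $O(W^3n^2e^{-3W})=o(1)$.
\end{proof}

For part (ii), put $h=\lceil5\sqrt{n/W^3}\rceil$ and $k=5h$. Divide the directions into five groups $I_1,\dots,I_5$ of size $h$. The generated sublattice contains
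\[
\alpha_t=\bigvee_{i,j\in I_t,\ i<j}(\pi_i\wedge\pi_j),\qquad t=1,2,3,4.
\]
Call a partition \emph{regular} if it has at least $5N$ blocks of size two, at most $16N$ points in non-singleton blocks, and no block of size greater than $2\log n/\log\log n$.

\begin{lemma}\label{lem:regular}
With probability tending to $1$, the partitions $\alpha_1,\dots,\alpha_4$ are regular and have pairwise meets $\zero$.
\end{lemma}

\begin{proof}
The blocks of $\alpha_t$ are the components of the graph joining two points if they share lines in at least two directions of $I_t$. Each edge is present with probability
\[
p\sim\sum_{i,j\in I_t,\ i<j}\frac1{m_im_j},\qquad\text{so that}\qquad\frac{10.2}{nW}\le p\le\frac{15.6}{nW}.
\]
The edges of any forest are present independently; in particular, any two edges are independent. By Chebyshev's inequality, the number of edges lies between $5.05N$ and $8N$ with probability tending to $1$. The expected number of pairs of adjacent edges is at most $n^3p^2=o(N)$. The expected number of trees on $a$ vertices is
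\[
\binom naa^{a-2}p^{a-1}\le en(enp)^{a-1},
\]
which tends to $0$ for $a=\lfloor2\log n/\log\log n\rfloor$. This proves regularity.

Two given points are related by $\alpha_t$ with probability at most $\sum_{l\ge1}n^{l-1}p^l\le2p$. The $\alpha_t$ are independent, so the expected number of pairs related by two of them is $O(W^{-2})$.
\end{proof}

\begin{lemma}\label{lem:interval}
Fix a regular partition $\alpha$. With probability tending to $1$, uniformly in $\alpha$, every partition $\alpha\vee\at{x,y}$ is the meet of a non-empty family of the partitions $\alpha\vee\pi_l$, $l\in I_5$.
\end{lemma}

\begin{proof}
Fix $x,y$ and two blocks $Z,Z'$ of $\alpha$ that are separated by $\alpha\vee\at{x,y}$. We may assume that $x,y\notin Z$. Fix $l\in I_5$ and write $m=m_l$. We show that, with probability at least $n^{-o(1)}$, the partition $\alpha\vee\pi_l$ relates $x,y$ and separates $Z,Z'$.

Let $A$ be the set of points outside $Z$ that belong to $\{x,y\}\cup Z'$ or to non-singleton blocks of $\alpha$. Then $|A|\le18m$. First expose $f_l$ on $A$. Choose $\lceil4N\rceil$ blocks of size two that avoid $Z\cup\{x,y\}$. Their images are independent uniform edges on $[m]$. The probability that some set of between $m/3$ and $2m/3$ vertices has no edge to its complement is at most $2^m(5/9)^{4N}=o(1)$. Otherwise there is a component with more than $2m/3$ vertices, and it contains $f_l(x)$ and $f_l(y)$ with conditional probability at least $4/9$. In that case $\alpha\vee\pi_l$ relates $x$ and $y$.

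The number of $l$-lines missing $A$ has mean at least $(e^{-18}+o(1))m$ and variance at most its mean. Thus, with probability at least $1/3$, the preceding event occurs and at least $e^{-19}m$ of the $l$-lines miss $A$. Now expose $f_l$ on $Z$. With conditional probability at least $e^{-19|Z|}=n^{-o(1)}$, all points of $Z$ fall on such lines. Every other point on these lines is a singleton of $\alpha$. So the block of $\alpha\vee\pi_l$ containing $Z$ misses $A$, and hence it misses $Z'$.

The $h$ directions of $I_5$ are independent. The probability that none of them works for some choice of $x,y,Z,Z'$ is at most $n^4\exp(-hn^{-o(1)})=o(1)$. Outside this event, $\alpha\vee\at{x,y}$ is the meet of those $\alpha\vee\pi_l$ that relate $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Part (i) follows from Lemmas \ref{lem:stam}, \ref{lem:obs}, \ref{lem:witness} and \ref{lem:count}, since $W\sim\log n$ and $p_k(n)$ is non-decreasing in $k$.

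For (ii) it suffices to consider $k=5h\le26\sqrt n/\log^{3/2}n$. The directions of $I_5$ are independent of the $\alpha_t$. By Lemmas \ref{lem:regular} and \ref{lem:interval}, with probability tending to $1$ the $\alpha_t$ have pairwise meets $\zero$ and all partitions $\alpha_t\vee\at{x,y}$ lie in the generated sublattice. We claim that then
\[
\bigwedge_{t=1}^4(\alpha_t\vee\at{x,y})=\at{x,y}.
\]
Let $u\ne w$ be related by the left side. For each $t$, one of three alternatives holds: $\alpha_t$ relates $u$ to $w$; it relates $u$ to $x$ and $w$ to $y$; or it relates $u$ to $y$ and $w$ to $x$. The same alternative holds for two values of $t$. As the corresponding partitions have meet $\zero$, this forces $\{u,w\}=\{x,y\}$. Thus all atoms are generated.
\end{proof}

\end{document}
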